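\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}

\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PSL}{PSL_2({\mathbb C})}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\ML}{{\mathcal{ML}}}
\newcommand{\PML}{{\mathcal{PML}}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\til}{\widetilde}

\begin{document}

\title{Discreteness of Commensurators via Measured Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greenberg, Leininger--Long--Reid and Mj that a finitely generated, Zariski dense Kleinian group of infinite covolume has discrete commensurator, and has finite index in it unless it is virtually a fiber subgroup. The proof uses neither Cannon--Thurston maps nor models of ends, and it needs no separate argument for free groups or for parabolics. Its main step is two-dimensional: we describe the virtual automorphisms of a surface group that preserve a minimal filling lamination.
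\end{abstract}

\maketitle

\begin{center}
AMS subject classification = 57M50, 30F40
\end{center}

\tableofcontents

\section{Introduction}

Margulis \cite{margulis} showed that arithmetic lattices are recognized among irreducible lattices by their dense commensurators. Greenberg and Shalom asked whether a discrete Zariski dense subgroup with dense commensurator must be a lattice in the first place (see \cite{bfml}). For finitely generated Kleinian groups the answer is yes, and the purpose of this paper is to prove this simply.

We write $\Comm(G)$ for the commensurator of $G$ in $\PSL$. Zariski density refers to $\PSL$ as a real algebraic group, so Fuchsian groups are excluded.

\medskip

\noindent{\bf Theorem \ref{main}:} {\it Every finitely generated, Zariski dense Kleinian group $G$ of infinite covolume has discrete commensurator.}

\medskip

The same argument decides when the index is finite.

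\medskip

\noindent{\bf Theorem \ref{index}:} {\it For $G$ as above, $[\Comm(G):G]$ is infinite if and only if $G$ is virtually the fiber group of a finite volume hyperbolic $3$-manifold fibering over the circle. In that case $\Comm(G)$ is a virtually fibered lattice.}

\medskip

These results are due to Greenberg \cite{greenberg1}, \cite{greenberg2} when the domain of discontinuity is non-empty, to Leininger, Long and Reid \cite{llr} for non-free groups without parabolics, and to Mj \cite{mj} in general. The proofs in \cite{llr} and \cite{mj} need the existence of Cannon--Thurston maps and the description of their fibers \cite{mj-surface}, \cite{mj-kl}. That theory rests on tameness and on the model manifolds built for the Ending Lamination Theorem \cite{minsky}, \cite{bcm}. Both papers divide into cases according to the topology of a compact core, and both use the covering theorem.

From the theory of degenerate ends we keep only its starting point: ends are tame, and a degenerate end has an ending lamination (Theorem \ref{ends}). The rest is replaced by a statement about surfaces. Let $S=\Hyp^2/\pi$ be a hyperbolic surface of finite area and $\lambda$ a minimal filling lamination on $S$. Let $\Gamma(\lambda)$ be the group of homeomorphisms of $S^1=\partial\Hyp^2$ that commensurate $\pi$ and preserve the lift of $\lambda$.

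\medskip

\noindent{\bf Theorem \ref{surface}:} {\it There is a homomorphism $r:\Gamma(\lambda)\to\R_{>0}$ whose kernel contains $\pi$ as a subgroup of finite index.}

\medskip

Here is the idea. An element $f\in\Gamma(\lambda)$ that preserves a transverse measure is determined by the image of one oriented boundary leaf, so we look for invariant measures. If $\lambda$ is badly approximable by closed curves, Masur's criterion says that the measure is unique up to scale in every finite cover, and $r(f)$ is the factor by which $f$ scales it. If $\lambda$ is well approximable, the images of a good approximant under $f$ cannot fill $S$. The boundary of the subsurface that they do fill is $f$-invariant, and these boundaries converge to an invariant measure. Applied to an ending lamination, Theorem \ref{surface} shows that $\Comm(G)$ normalizes a non-elementary subgroup of $G$, which forces discreteness.

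Several ingredients have precedents. The invariance of end data under finite covers, and the use of the complementary polygons of the ending lamination, come from \cite{llr} and \cite{mj}. Calegari, Sun and Wang \cite{csw} proved a finiteness theorem related to Theorem \ref{surface} for the \emph{pair} of foliations of a pseudo-Anosov map, and used a product of two lengths as a commensurability invariant. The Diophantine view of Masur's criterion is familiar; see \cite{mcmullen}. Lemma \ref{distort} is an elementary relative of Ivanov's theorem \cite{ivanov} on Teichm\"uller rays with comparable vertical measures, and the invariant multicurves are modelled on canonical reduction systems \cite{blm}.

\subsection{Groups with non-empty domain of discontinuity}

We first recall the classical case, following \cite{greenberg1} and \cite{mj}.

\begin{prop}\label{second}
If $G$ is a finitely generated, Zariski dense Kleinian group whose limit set $\Lambda$ is not $S^2$, then $\Comm(G)$ is discrete and $[\Comm(G):G]<\infty$.
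\end{prop}

\noindent{\bf Proof:} Commensurable groups have the same limit set, so the closure of $\Comm(G)$ preserves $\Lambda$ and is a proper subgroup of $\PSL$. Its Lie algebra is $Ad(G)$-invariant, hence an ideal by Zariski density, hence zero. So $\Comm(G)$ is discrete, with limit set $\Lambda$. Choose a disk in $\Omega=S^2\setminus\Lambda$ whose $\Comm(G)$-translates are pairwise disjoint. They project to $[\Comm(G):G]$ disjoint disks of equal Poincar\'e area in $\Omega/G$, which has finite area by Ahlfors' finiteness theorem \cite{ahlfors}. $\Box$

\section{Laminations on the Boundary Circle}

\subsection{Measured Laminations and Filling}

Let $S=\Hyp^2/\pi$ be a complete orientable hyperbolic surface of finite area. We identify a geodesic of $\Hyp^2$ with its pair of endpoints. Homeomorphisms of $S^1$ then act on geodesics and preserve crossing. The space $\ML(S)$ of compactly supported measured laminations is viewed as a space of $\pi$-invariant measures on the set of geodesics, with the weak$^*$ topology. Hyperbolic length $L$ and intersection number $i$ are continuous on $\ML(S)$, and the set $\{L=1\}$ is compact.

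Let $\lambda$ be a compact minimal geodesic lamination on $S$ that is {\bf filling}: its complementary regions are ideal polygons or once-punctured ideal polygons. Let $\til\lambda$ be its lift to $\Hyp^2$. A {\bf boundary leaf} is a side of a complementary region of $\til\lambda$. A {\bf transverse measure} is a locally finite $\pi$-invariant measure on the set of leaves of $\til\lambda$. We use the following standard facts \cite{thurston}, \cite{kapovich}.

\begin{enumerate}
\item[(L1)] The transverse measures form a non-zero, finite dimensional convex cone. Each non-zero one has full support and no atoms, and a measured lamination having zero intersection with it is supported on $\lambda$.
\item[(L2)] No leaf is isolated, and there are finitely many $\pi$-orbits of boundary leaves. The preimage of $\lambda$ in a finite cover is minimal and filling.
\end{enumerate}

Fix a measure $\mu$ in the relative interior of this cone. Then {\it every transverse measure is bounded above by a multiple of $\mu$.}

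An {\bf axis} is a lift $a$ of a primitive closed geodesic of $S$, not necessarily simple. We write $L(a)$ and $i(a,\mu)$ for the length and intersection number of that closed geodesic. For a set $A$ of axes, let $A^\perp$ be the set of axes that cross no member of $A$.

Suppose that $A$ consists of the lifts of a non-empty finite family of closed geodesics. The subsurface $Y$ {\bf filled} by $A$ is a regular neighborhood of these geodesics, together with all complementary disks and once-punctured disks. The members of $A^\perp$ are the axes of the curves that can be homotoped off $Y$. An increasing chain of such subsurfaces contains boundedly many isotopy classes. Hence:

\begin{enumerate}
\item[(F1)] There is $N=N(S)$ such that $A^\perp$ takes at most $N$ values along any increasing sequence of such sets $A$.
\item[(F2)] $A^\perp$ is empty if and only if $Y=S$. Otherwise $A^\perp\cap A^{\perp\perp}$ is the lift of a non-empty multicurve: it contains the axes of $\partial Y$, and no two of its members cross.
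\end{enumerate}

A filling system cannot both be short and have small intersection with $\mu$:

\begin{lemma}\label{area}
If a finite union $w$ of closed geodesics fills $S$, then
$$L(\mu)\le 2\,L(w)\,i(w,\mu).$$
\end{lemma}

\noindent{\bf Proof:} The union $w$ cuts the leaves of $\lambda$ into arcs, of total transverse measure $i(w,\mu)$. Each is a simple geodesic arc in a disk or a once-punctured disk. It is therefore homotopic, relative to its endpoints, to a subarc of the boundary of that region, and so has length at most $2L(w)$. Integrate over the arcs. $\Box$

\subsection{Rigidity}

\begin{lemma}\label{rigid}
Let $f$ be a homeomorphism of $S^1$ that preserves $\til\lambda$ and a non-zero transverse measure $m$. If $f$ fixes both endpoints of a boundary leaf $\ell$, then $f$ is the identity.
\end{lemma}

\noindent{\bf Proof:} Let $T$ be the $\R$-tree dual to $(\til\lambda,m)$. Its points are the complementary regions and the non-boundary leaves, and the distance between two points is the measure of the leaves separating them. There are two directions at a leaf, and one direction for each side at a region. The map $f$ acts on $T$ as an isometry.

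It fixes the unique region $P$ adjacent to $\ell$, and so preserves the orientation of $S^1$. Consequently, if $f$ preserves a region and one of its sides, then it fixes all the sides and vertices of that region, as one sees by passing from each side to the next. Thus $f$ fixes all directions at $P$. At any other fixed point of $T$ it fixes the direction towards $P$, and hence again all directions.

Suppose that $x\in T$ is not fixed, and let $y$ be the fixed point nearest to $x$. The segments $[y,x]$ and $[y,fx]$ leave $y$ in the same direction. They therefore share an initial segment, which $f$ fixes pointwise. This contradicts the choice of $y$. So $f$ fixes every region, together with its vertices, and these vertices are dense in $S^1$. $\Box$

\subsection{Invariant Measures}

Recall that $\Gamma(\lambda)$ consists of the homeomorphisms $f$ of $S^1$ such that $f\til\lambda=\til\lambda$ and $f\pi f^{-1}$ is commensurable with $\pi$. For such an $f$, the measure $f^*\mu$ is invariant under the finite index subgroup $\pi\cap f^{-1}\pi f$.

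\begin{lemma}\label{distort}
Each $f\in\Gamma(\lambda)$ permutes the axes, and there is $C\ge1$ such that for every axis $a$,
$$L(fa)\le C\,L(a)\qquad\text{and}\qquad i(fa,\mu)\le C\,i(a,\mu).$$
\end{lemma}

\noindent{\bf Proof:} Let $\pi'=\pi\cap f^{-1}\pi f$ have index $d$ in $\pi$. Conjugation by $f$ preserves the number of fixed points on $S^1$, so the isomorphism $\pi'\to f\pi'f^{-1}$ is type-preserving. It is therefore induced by a bi-Lipschitz homeomorphism between finite covers of $S$, and it multiplies translation lengths by at most some $K$. The sum of the $d$ translates of $f^*\mu$ is $\pi$-invariant, so after enlarging $K$ we also have $f^*\mu\le K\mu$.

Let $x$ generate the stabilizer of $a$ in $\pi$, and choose $1\le k\le d$ with $x^k\in\pi'$. Then $y=fx^kf^{-1}\in\pi$ has axis $fa$ and translation length at most $Kk\,L(a)$. The $\mu$-measure of the leaves crossing $fa$, modulo $y$, equals the $f^*\mu$-measure of the leaves crossing $a$, modulo $x^k$. This is at most $Kk\,i(a,\mu)$. Take $C=Kd$. $\Box$

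\medskip

We now distinguish two cases according to the value of
$$\kappa=\inf\{\,L(c)\,i(c,\mu)\ :\ c\text{ a simple closed geodesic on }S\,\}.$$

\begin{prop}\label{well}
If $\kappa=0$, then every $f\in\Gamma(\lambda)$ preserves some non-zero transverse measure.
\end{prop}

\noindent{\bf Proof:} Let $C$ satisfy Lemma \ref{distort} for both $f$ and $f^{-1}$, and let $N$ be as in (F1). Let $c$ be a simple closed geodesic with
\begin{equation}\label{small}
2N^2C^{2N}\,L(c)\,i(c,\mu)<L(\mu).
\end{equation}
We claim that some non-empty multicurve $b$ with $i(b,c)=0$ has $f$-invariant lift.

Let $A_0$ be the set of lifts of $c$, and put
$$A_{j+1}=\pi\cdot(A_j\cup fA_j\cup f^{-1}A_j).$$
Each $A_j$ is a finite union of $\pi$-orbits, and its members $a$ satisfy $L(a)\le C^jL(c)$ and $i(a,\mu)\le C^j\,i(c,\mu)$. By (F1) there is $j<N$ with $A_j^\perp=A_{j+1}^\perp$. Then
$$f^{\pm1}(A_j^\perp)=(f^{\pm1}A_j)^\perp\supset A_{j+1}^\perp=A_j^\perp,$$
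so $A_j^\perp$ is $f$-invariant.

Suppose that $A_j^\perp$ is empty. Choose closed geodesics from $A_j$ one at a time, each crossing some axis that crosses none of the earlier ones. By (F1) and (F2), after at most $N$ choices their union $w$ fills $S$. But $L(w)\,i(w,\mu)\le N^2C^{2N}L(c)\,i(c,\mu)$, so \eqref{small} contradicts Lemma \ref{area}. Hence $A_j^\perp$ is non-empty. By (F2), the $f$-invariant set $A_j^\perp\cap A_j^{\perp\perp}$ is the lift of a multicurve $b$, which does not cross $c$. This proves the claim.

Now choose $c_n$ satisfying \eqref{small} with $L(c_n)\,i(c_n,\mu)\to0$, and let $b_n$ be the corresponding multicurves. After passing to a subsequence,
$$c_n/L(c_n)\to m'\qquad\text{and}\qquad b_n/L(b_n)\to m$$
in $\ML(S)$, with both limits of length one. Since $L(c_n)$ is bounded below, $i(m',\mu)=0$. Also $i(m,m')=0$. By (L1), first $m'$ and then $m$ is supported on $\lambda$. Finally, $m$ is a weak$^*$ limit of $f$-invariant measures, so it is $f$-invariant. $\Box$

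\medskip

For the other case we use a classical criterion.

\begin{theorem}[Masur \cite{masur}]\label{masur}
If the vertical foliation of an integrable holomorphic quadratic differential is minimal but not uniquely ergodic, then the associated Teichm\"uller ray eventually leaves every compact subset of moduli space.
\end{theorem}

(The punctured case reduces to the closed one: pass to a finite cover ramified over every puncture, and fill in the punctures.)

\begin{prop}\label{badly}
If $\kappa>0$, then $f^*\mu$ is a multiple of $\mu$ for every $f\in\Gamma(\lambda)$.
\end{prop}

\noindent{\bf Proof:} Take a quadratic differential with vertical foliation $\mu$, and let $|c|_t$ be the flat length of the homotopy class of $c$ at time $t\ge0$ along its Teichm\"uller ray. The sum of the intersection numbers with the vertical and horizontal foliations is continuous and positive on the compact set $\{L=1\}$. Hence there is $\epsilon>0$ with $|c|_0\ge\epsilon L(c)$ for all simple closed geodesics $c$. Since $|c|_t\ge e^{-t}|c|_0$ and $|c|_t\ge e^t\,i(c,\mu)$, we get
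$$|c|_t^2\ \ge\ \epsilon\,L(c)\,i(c,\mu)\ \ge\ \epsilon\kappa.$$
The flat area is constant. So extremal lengths, and therefore hyperbolic systoles, are bounded below along the ray. The same is then true of the lift of the ray to any finite cover, and by Mumford's compactness theorem the lifted ray stays in a compact part of moduli space. By (L2) and Theorem \ref{masur}, the preimage of $\lambda$ in every finite cover is uniquely ergodic. Apply this to the cover with group $\pi\cap f^{-1}\pi f$, to which both $\mu$ and $f^*\mu$ descend. $\Box$

\begin{theorem}\label{surface}
There is a homomorphism $r:\Gamma(\lambda)\to\R_{>0}$ whose kernel contains $\pi$ as a subgroup of finite index.
\end{theorem}

\noindent{\bf Proof:} If $\kappa=0$, let $r$ be trivial. If $\kappa>0$, define $r$ by $f^*\mu=r(f)\mu$. In both cases $\pi\subset\ker r$, and each element of $\ker r$ preserves a non-zero transverse measure. By Lemma \ref{rigid}, $\ker r$ acts freely on the set of oriented boundary leaves. Its subgroup $\pi$ has finitely many orbits on this set, and so has finite index. $\Box$

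\section{Commensurators of Kleinian Groups}

\subsection{Degenerate Ends}\label{degenerate}

In this subsection $G$ is a finitely generated, torsion-free Kleinian group of infinite covolume with limit set $S^2$. Put $\Delta=\Comm(G)$ and $M=\Hyp^3/G$, and let $M_0$ be the complement in $M$ of small open cusp neighborhoods. Then $M_0$ is non-compact and all its ends are geometrically infinite.

The next statement combines the tameness theorem \cite{agol}, \cite{cg} with the construction of ending laminations by Thurston \cite{thurston}, Bonahon \cite{bonahon} and Canary \cite[Section 10]{canary}. See \cite[Sections 1, 2]{ohshika} for an account that includes compressible ends and cusps.

\begin{theorem}\label{ends}
The manifold $M_0$ has finitely many ends. Each has a neighborhood $U\cong\overline S\times[0,\infty)$ meeting $\partial M_0$ in $\partial\overline S\times[0,\infty)$, where $\overline S$ is a compact surface whose interior $S$ admits a hyperbolic metric of finite area. There is a sequence of simple closed curves on $S$ that are homotopic \emph{within $U$} to closed geodesics of $M$ leaving every compact set. There is a minimal filling lamination $\lambda$ on $S$ that supports every accumulation point in $\PML(S)$ of every such sequence.
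\end{theorem}

Since the homotopies take place within $U$, it does not matter whether $S$ is compressible in $M$. The pair $(S,\lambda)$ is natural in two ways.

\begin{enumerate}
\item[(N1)] Any two choices of $U$, and of cusp neighborhoods, are related by inclusions that are homotopy equivalences respecting the peripheral structure. So $(S,\lambda)$ depends only on the end. An isometry between two such manifolds induces homeomorphisms between the surfaces of corresponding ends. These are well defined up to isotopy, match the laminations, and are compatible with composition and with finite covers.
\item[(N2)] In a finite cover of $M$, the components of the preimages of the sets $U$ are product neighborhoods of the ends. Components of the preimages of the curves in Theorem \ref{ends} again form a sequence as in that theorem. So the ending laminations of the cover are the preimages of those of $M$.
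\end{enumerate}

Choose one neighborhood $U$ for each end. A {\bf lifted end} is a component of the preimage in $\Hyp^3$ of one of these neighborhoods. The set $\EE$ of lifted ends is a finite union of $G$-orbits. By (N1) it does not depend on the choices, and by (N2) it does not change when $G$ is replaced by a subgroup of finite index. Hence $\Delta$ acts on $\EE$.

Fix $E\in\EE$, lying over $U$, with surface $S=\Hyp^2/\pi$ and lamination $\lambda$. Let $H$ and $\Delta_E$ be the stabilizers of $E$ in $G$ and in $\Delta$. The covering $E\to U$ gives a surjection
$$\rho:\pi=\pi_1(U)\to H,$$
which need not be injective. The group $H$ is non-elementary, because $U$ contains infinitely many closed geodesics.

\begin{lemma}\label{lift}
There is a group $\Gamma_E$ with $\pi\subset\Gamma_E\subset\Gamma(\lambda)$ such that $\rho$ extends to a surjection $\Gamma_E\to\Delta_E$ with the same kernel.
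\end{lemma}

\noindent{\bf Proof:} Let $g\in\Delta_E$. Choose $G'$ of finite index in $G$ with $G''=gG'g^{-1}\subset G$. The lifted end $E$ projects to an end of $\Hyp^3/G'$ and to an end of $\Hyp^3/G''$. Their surfaces are the finite covers $S'$ and $S''$ of $S$ with groups $\rho^{-1}(H\cap G')$ and $\rho^{-1}(H\cap G'')$. The isometry $\Hyp^3/G'\to\Hyp^3/G''$ induced by $g$ takes the first end to the second. By (N1) and (N2), it induces a homeomorphism $S'\to S''$ matching the preimages of $\lambda$. As $g$ fixes $E$, this homeomorphism has a lift to $\Hyp^2$ whose boundary map $f\in\Gamma(\lambda)$ satisfies
\begin{equation}\label{conj}
\rho(fxf^{-1})=g\,\rho(x)\,g^{-1}\qquad\text{for all }x\in\pi_1(S').
\end{equation}
Non-elementary groups have trivial centralizer in $\PSL$. So \eqref{conj} determines $g$ from $f$, and the lifts satisfying \eqref{conj} for a given $g$ form one coset of $\ker\rho$. This coset does not change when $G'$ is made smaller.

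Let $\Gamma_E$ be the union of these cosets over all $g\in\Delta_E$. By compatibility with composition, $\Gamma_E$ is a group and $f\mapsto g$ is a homomorphism onto $\Delta_E$. For $g\in H$ we may take $G'=G$. The homeomorphism is then the identity of $S$, and the coset is $\rho^{-1}(g)$. $\Box$

\medskip

The homomorphism $r$ of Theorem \ref{surface} is trivial on $\ker\rho\subset\pi$. By Lemma \ref{lift} it descends to a homomorphism
$$r:\Delta_E\to\R_{>0}$$
whose kernel $H_0$ contains $H$ with finite index. In particular $H_0$ is finitely generated. Since $\EE$ is a finite union of $G$-orbits, there are $h_1,\dots,h_k\in\Delta$ with
\begin{equation}\label{cosets}
\Delta=Gh_1\Delta_E\cup\dots\cup Gh_k\Delta_E.
\end{equation}
The group $H\cap\bigcap_j h_j^{-1}Gh_j$ has finite index in $H_0$, so it contains a characteristic subgroup $H_1$ of finite index in $H_0$. Thus {\it $H_1$ is finitely generated, non-elementary, normal in $\Delta_E$, and satisfies $h_jH_1h_j^{-1}\subset G$ for all $j$.}

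\subsection{Discreteness and Index}

Passing to a subgroup of finite index does not change the commensurator. So in both proofs below we may assume, by Selberg's lemma, that $G$ is torsion-free. We use the notation of Section \ref{degenerate} when the limit set is $S^2$.

\begin{theorem}\label{main}
Every finitely generated, Zariski dense Kleinian group $G$ of infinite covolume has discrete commensurator.
\end{theorem}

\noindent{\bf Proof:} By Proposition \ref{second} we may assume that the limit set is $S^2$. By \eqref{cosets} and the choice of $H_1$, every $\Delta$-conjugate of $H_1$ lies in $G$. These conjugates therefore generate a discrete non-elementary group that is normal in $\Delta$. An element of $\Delta$ close enough to the identity must commute with two given loxodromic elements of this group with distinct axes, and so is trivial. $\Box$

\begin{theorem}\label{index}
For $G$ as in Theorem \ref{main}, $[\Comm(G):G]$ is infinite if and only if $G$ is virtually the fiber group of a finite volume hyperbolic $3$-manifold fibering over the circle. In that case $\Comm(G)$ is a virtually fibered lattice.
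\end{theorem}

\noindent{\bf Proof:} Suppose that $G$ is virtually the fiber group of such a manifold $\Hyp^3/Q$. Then the discrete group $\Comm(G)$ contains the lattice $Q$, necessarily with finite index. So it is a virtually fibered lattice, and $G$ has infinite index in it.

Conversely, suppose that the index is infinite. By Proposition \ref{second} the limit set is $S^2$. Each $Gh_jH$ is a finite union of cosets of $G$, so \eqref{cosets} shows that $[\Delta_E:H]=\infty$. Hence some $g\in\Delta_E$ has $r(g)\ne1$. The group
$$Q=\langle H_1,g\rangle=H_1\rtimes\Z$$
is finitely generated and torsion-free, and it is discrete by Theorem \ref{main}. So $\Hyp^3/Q$ is the interior of a compact irreducible $3$-manifold $W$.

Stallings' theorem \cite{stallings} says that if the fundamental group of such a manifold maps onto $\Z$ with infinite, finitely generated kernel, then the manifold fibers over the circle with that kernel as fiber group. Thus $W$ fibers with fiber group $H_1$. Its boundary consists of tori, so $Q$ is a lattice and has finite index in $\Delta$. Therefore $G\cap Q$ has finite index in $G$. Finally $G\cap Q=H\cap Q=H_1$, because $Q\subset\Delta_E$ and $r$ is trivial on $H$. $\Box$

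\subsection{Examples and Questions}

The homomorphism $r$ cannot be omitted from Theorem \ref{surface}. If $\lambda$ is invariant under a pseudo-Anosov map, then the lifts of this map lie in $\Gamma(\lambda)$ and scale $\mu$ non-trivially. This is the source of the fibered case in Theorem \ref{index}.

Arithmetic lattices in $\PSL$ escape the argument because $M_0$ is then compact and $\EE$ is empty. Arithmetic Fuchsian groups escape it through Zariski density, which we used only in Proposition \ref{second}.

The decomposition \eqref{cosets} depends on $M_0$ having finitely many ends. This suggests a special case of the Greenberg--Shalom question.

\begin{qn}
Let $G$ be an infinitely generated Kleinian group whose quotient has a degenerate end of finite topological type. Is $\Comm(G)$ discrete?
\end{qn}

\begin{thebibliography}{BFMvL23}

\bibitem[Ago04]{agol} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

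\bibitem[Ahl64]{ahlfors} L. V. Ahlfors, \emph{Finitely generated Kleinian groups}, Amer. J. Math. 86 (1964), 413--429.

\bibitem[BCM12]{bcm} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II: The ending lamination conjecture}, Ann. of Math. 176 (2012), 1--149.

\bibitem[BFMvL23]{bfml} N. Brody, D. Fisher, M. Mj and W. van Limbeek, \emph{Greenberg--Shalom's commensurator hypothesis and applications}, arXiv:2308.07785.

\bibitem[BLM83]{blm} J. Birman, A. Lubotzky and J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983), 1107--1120.

\bibitem[Bon86]{bonahon} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986), 71--158.

\bibitem[Can93]{canary} R. Canary, \emph{Ends of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 6 (1993), 1--35.

\bibitem[CG06]{cg} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006), 385--446.

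\bibitem[CSW11]{csw} D. Calegari, H. Sun and S. Wang, \emph{On fibered commensurability}, Pacific J. Math. 250 (2011), 287--317.

\bibitem[Gre74]{greenberg1} L. Greenberg, \emph{Commensurable groups of Moebius transformations}, in Discontinuous groups and Riemann surfaces, Ann. of Math. Studies 79 (1974), 227--237.

\bibitem[Gre77]{greenberg2} L. Greenberg, \emph{Finiteness theorems for Fuchsian and Kleinian groups}, in Discrete groups and automorphic functions, Academic Press (1977), 199--257.

\bibitem[Iva01]{ivanov} N. V. Ivanov, \emph{Isometries of Teichm\"uller spaces from the point of view of Mostow rigidity}, Amer. Math. Soc. Transl. Ser. 2, 202 (2001), 131--149.

\bibitem[Kap01]{kapovich} M. Kapovich, \emph{Hyperbolic manifolds and discrete groups}, Progress in Mathematics 183, Birkh\"auser, 2001.

\bibitem[LLR11]{llr} C. J. Leininger, D. D. Long and A. W. Reid, \emph{Commensurators of finitely generated non-free Kleinian groups}, Algebr. Geom. Topol. 11 (2011), 605--624.

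\bibitem[Mar91]{margulis} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mas92]{masur} H. Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992), 387--442.

\bibitem[McM13]{mcmullen} C. McMullen, \emph{Diophantine and ergodic foliations on surfaces}, J. Topol. 6 (2013), 349--360.

\bibitem[Min10]{minsky} Y. Minsky, \emph{The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. 171 (2010), 1--107.

\bibitem[Mj11]{mj} M. Mj, \emph{On discreteness of commensurators}, Geom. Topol. 15 (2011), 331--350; arXiv:1006.5237.

\bibitem[Mj14]{mj-surface} M. Mj, \emph{Cannon--Thurston maps for surface groups}, Ann. of Math. 179 (2014), 1--80; and \emph{Ending laminations and Cannon--Thurston maps}, arXiv:math/0701725.

\bibitem[Mj17]{mj-kl} M. Mj, \emph{Cannon--Thurston maps for Kleinian groups}, Forum Math. Pi 5 (2017), e1.

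\bibitem[Ohs11]{ohshika} K. Ohshika, \emph{Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. 15 (2011), 827--890.

\bibitem[Sta62]{stallings} J. Stallings, \emph{On fibering certain 3-manifolds}, in Topology of 3-manifolds and related topics, Prentice-Hall (1962), 95--100.

\bibitem[Thu80]{thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\end{thebibliography}

\end{document}
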